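# A short proof of the multi-parameter Bloom inequality by pointwise domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two-weight estimate for $[T_1,[T_2,\dots[b,T_k]]]$, where the $T_i$ are arbitrary multi-parameter Calderón–Zygmund operators and $b$ lies in weighted little product BMO. For dyadic model operators, we split the bilinear expression dual to the commutator into pieces whose square functions are dominated pointwise by a product $\mathcal Rf\cdot\mathcal Rg$. This stronger statement admits an induction on $k$, whose single step treats shifts, partial paraproducts and full paraproducts together.

## 1. Introduction

Let $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$, and let $\mathcal I=\{\mathcal I_1,\dots,\mathcal I_k\}$ be a partition of $\{1,\dots,m\}$ into *blocks*. A *transversal* is a set $v$ containing exactly one index from each block. The class $A_p$ is defined using products of cubes. We write $\langle f,g\rangle=\int fg$, and $T^*$ is the transpose of $T$. An operator in some of the variables acts with the other variables frozen.

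Fix a dyadic grid in each factor. Let $E^j_n$ average in the $j$th variable over the dyadic cubes of side $2^{-n}$, and put $\Delta^j_n=E^j_{n+1}-E^j_n$. For such a cube $Q$, put $E_Q=1_QE_n^j$ and $\Delta_Q=1_Q\Delta_n^j$. For $V\subset\{1,\dots,m\}$, let $\mathcal D_V$ be the set of dyadic rectangles $R=\prod_{j\in V}R_j$, and define
$$E_R=\prod_{j\in V}E_{R_j},\qquad \Delta_R=\prod_{j\in V}\Delta_{R_j},\qquad S^Vf=\Big(\sum_{R\in\mathcal D_V}|\Delta_Rf|^2\Big)^{1/2}.$$
By convention $\mathcal D_\emptyset$ has one element $R$, with $|R|=1$ and $E_R=\Delta_R=\mathrm{Id}$.

Following Airta [A], for $b\in L^1_{\rm loc}$ let $\|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)}$ be the least constant such that
$$|\langle b,\varphi\rangle|\le \|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)}\,\|S^v\varphi\|_{L^1(\nu)}\tag{1}$$
for all grids, all transversals $v$ and all $\varphi\in L^\infty_c$.

**Theorem 1.** *For $i=1,\dots,k$, let $T_i$ be a $\#\mathcal I_i$-parameter Calderón–Zygmund operator (CZO) in the block $\mathcal I_i$, in the sense of [M, O]. Let $1<p<\infty$, $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$. Then*
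$$\big\|[T_1,[T_2,\dots[b,T_k]]]\big\|_{L^p(\mu)\to L^p(\lambda)}\le C\,\|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)},$$
*where $C$ depends only on $d$, $p$, $[\mu]_{A_p}$, $[\lambda]_{A_p}$ and the Calderón–Zygmund data of the $T_i$.*

### Previous results

The one-parameter case is due to Coifman–Rochberg–Weiss [CRW], Bloom [B] and Holmes–Lacey–Wick [HLW]. Unweighted multi-parameter estimates were proved by Dalenc–Ou [DO] and Ou–Petermichl–Strouse [OPS]. The two-weight case $m=2$ is due to Holmes–Petermichl–Wick [HPW] and Li–Martikainen–Vuorinen [LMV1, LMV2].

Airta [A] proved Theorem 1 when each $T_i$ is paraproduct free or has at most two parameters. Airta–Li–Martikainen–Vuorinen [ALMV] removed that restriction. These are the only earlier proofs for general $k$ and $m$ that I know.

The proof in [A] expands each of the $2^k$ terms of the commutator into as many as $3^m$ paraproducts. It then regroups and estimates them according to the types of all $k$ model operators, using $A_\infty$ extrapolation and sparse domination. Representative cases are written out. The proof in [ALMV] builds on this scheme. It replaces sparse domination by a product version of the Muckenhoupt–Wheeden theorem, which rests on R. Fefferman's theorem on the weighted strong maximal function.

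### What is new

The new contributions are Theorem 2 below and the resulting proof of Theorem 1. For $W\subset\{1,\dots,k\}$ write $T_W=\prod_{i\in W}T_i$, and set
$$\Phi(f,g)=\sum_{W}(-1)^{k-\#W}\,(T_Wf)\,(T^*_{W^c}g).$$
Expanding the commutator gives
$$\big\langle[T_1,[T_2,\dots[b,T_k]]]f,g\big\rangle=(-1)^{k-1}\int b\,\Phi(f,g).\tag{2}$$
Let $\mathscr S$ be the space of finite linear combinations of indicators of dyadic rectangles in $\mathbb R^d$. Model operators $U$ and their sizes $N(U)$ are defined in Section 2.

**Theorem 2.** *Let $0<\varepsilon<1$, and form $\Phi$ from finite model operators $U_1,\dots,U_k$ in the blocks $\mathcal I_1,\dots,\mathcal I_k$. There are bilinear maps $\Phi_v:\mathscr S\times\mathscr S\to\mathscr S$, indexed by the transversals, and a sublinear operator $\mathcal R$ such that*
$$\Phi=\sum_v\Phi_v,\qquad S^v\Phi_v(f,g)\le \prod_{i=1}^kN(U_i)^{\varepsilon}\cdot\mathcal Rf\cdot\mathcal Rg\quad\text{a.e.}$$
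*For all $1<p<\infty$ and $w\in A_p$, the norm of $\mathcal R$ on $L^p(w)$ is bounded in terms of $d,\varepsilon,p$ and $[w]_{A_p}$.*

For model operators, Theorem 1 follows from this by (1) and Hölder's inequality. The symbol $b$ and the two weights play no other role in the estimate.

The advantage of a pointwise bound is that it lets each $\Phi_v$ be treated as an ordinary product when the next block is added. Thus only one model operator is ever expanded, and there are no cases to distinguish. We need no sparse domination, no $A_\infty$ extrapolation, no weighted John–Nirenberg theorem and no earlier commutator estimate. The dependence on the complexity is $N^\varepsilon$, which is weaker than the usual power of $\log N$ but suffices for Theorem 1.

Several ideas are borrowed. The duality (2) goes back to [CRW]. Expanding only in the cancellative variables, and subtracting averages in the others, comes from [LMV1, LMV2]. Iterating a decomposition of a single commutator appears in [DO]. The operator $\mathcal R$ is a relative of the hybrid square–maximal functions of [MPTT]. Partial paraproducts were treated by vector-valued methods in [HMV].

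## 2. Standard tools

Fix $0<\varepsilon<1$. We write $F\preceq G$ if
$$\|F\|_{L^p(w)}\le C\|G\|_{L^p(w)}\qquad\text{for all }1<p<\infty,\ w\in A_p,$$
where $C$ depends only on $d,\varepsilon,p$ and an upper bound for $[w]_{A_p}$.

A map $\mathcal R$ from $\mathscr S$ to nonnegative functions is *admissible* if
$$\mathcal R(f+g)\le\mathcal Rf+\mathcal Rg,\qquad \mathcal R(cf)=|c|\,\mathcal Rf,\qquad \mathcal Rf\preceq f.$$
Almost every slice of an $A_p$ weight is an $A_p$ weight with no larger constant. Hence an admissible operator stays admissible when frozen variables are added.

Let $Mf=\sup_V\sup_{R\in\mathcal D_V}E_R|f|$. We use three classical facts.

**(F1)** $Mf\preceq f$. Also $S^Vf\preceq f\preceq S^Vf$ for $f\in\mathscr S$.

For $p=2$ these follow by iterating the one-parameter weighted inequalities. Rubio de Francia extrapolation, which holds for rectangles [CMP, Chapter 3], gives all $p$.

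**(F2)** If $F_\gamma\preceq G_\gamma$ uniformly in a countable index $\gamma$, and $1<s<\infty$, then $\|(F_\gamma)\|_{\ell^s}\preceq\|(G_\gamma)\|_{\ell^s}$.

This is immediate for $p=s$, and extrapolation gives the rest. By repetition, (F2) holds for iterated sequence norms.

**(F3)** (Dyadic product $H^1$–BMO duality, cf. [CF].) Suppose that the numbers $(\alpha_R)_{R\in\mathcal D_V}$ satisfy
$$\sum_{R\subset\Omega}|\alpha_R|^2|R|\le|\Omega|\quad\text{for every finite union }\Omega\text{ of rectangles in }\mathcal D_V.\tag{3}$$
Then for every finitely supported sequence $(c_R)$,
$$\int\sum_R|\alpha_Rc_R|1_R\lesssim\int\Big(\sum_R|c_R|^21_R\Big)^{1/2}.$$

Here is the usual proof. Let $G$ be the integrand on the right, and let $\Omega_t=\{G>2^t\}$ for $t\in\mathbb Z$. Let $\mathcal F_t$ consist of those $R$ with $c_R\ne0$ for which $t$ is the largest integer with $|R\cap\Omega_t|>|R|/2$. Their union $\widetilde\Omega_t$ has measure $\lesssim|\Omega_t|$, since $M$ is bounded on $L^2$. Thus
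$$\sum_{R\in\mathcal F_t}|c_R|^2|R|\le2\int_{\widetilde\Omega_t\setminus\Omega_{t+1}}G^2\lesssim4^t|\Omega_t|.$$
By Cauchy–Schwarz and (3), the family $\mathcal F_t$ contributes $\lesssim2^t|\Omega_t|$. Now sum over $t$.

### Model operators

Split a block $P$ into three possibly empty sets $P_0,P_1,P_2$. Fix a *complexity* $\sigma,\tau\in\mathbb N_0^{P}$, with $\sigma_j=\tau_j=0$ for $j\notin P_0$. In the sums below,
$$K\in\mathcal D_{P_0},\qquad A\in\mathcal D_{P_1},\qquad B\in\mathcal D_{P_2},\qquad Q=K\times A\times B.$$
The letters $I,J$ run over the dyadic subrectangles of $K$ with $\ell(I_j)=2^{-\sigma_j}\ell(K_j)$ and $\ell(J_j)=2^{-\tau_j}\ell(K_j)$. Each of $I$ and $J$ determines $K$.

For each rectangle $R$, let $h_R$ and $h_R'$ be tensor products of cancellative Haar functions, **normalized so that** $|h_R|=|h'_R|=1_R$. An empty product equals $1$. A *model operator* is an operator
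$$Uf=\sum_{K,I,J,A,B}\alpha_{IJAB}\;h_{J\times A}\,E_Q\big(h'_{I\times B}f\big),\tag{4}$$
where, for each $I,J$, the sequence $(\alpha_{IJAB})_{A\times B}$ satisfies (3). It is *finite* if only finitely many coefficients are nonzero. Its *size* is
$$N(U)=\max\big(|K|/|I|,\ |K|/|J|\big).$$
The transpose $U^*$ is a model operator of the same size, with the roles of $(I,B)$ and $(J,A)$ exchanged.

If $P_0=P$, then (3) says $|\alpha_{IJ}|\le1$, and $U$ is a shift. If $P_0=\emptyset$, then $U$ is a full paraproduct, possibly of mixed type. Otherwise $U$ is a partial paraproduct. In the customary $L^2$ normalization, the coefficients are $\alpha_{IJAB}|I|^{1/2}|J|^{1/2}|K|^{-1}|A\times B|^{1/2}$.

As in the earlier proofs, the only property of CZOs that we use is the following.

**Representation theorem** ([H] for one parameter, [M] for two, [O, Sections 4–5] in general). *Let $T$ be a CZO in the block $P$. There are $\delta>0$ and $C_T$ such that, for finite sums $f,g$ of tensor products of test functions,*
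$$\langle Tf,g\rangle=C_T\,\mathbb E\sum_{\sigma,\tau\in\mathbb N_0^P}2^{-\frac\delta2\sum_j\max(\sigma_j,\tau_j)}\,\langle U_{\sigma,\tau}f,g\rangle.\tag{5}$$
*Here $\mathbb E$ averages over random dyadic grids, and $U_{\sigma,\tau}$ is a sum of boundedly many model operators of complexity $(\sigma,\tau)$ in the random grid.*

## 3. A positive majorant of a model operator

In Sections 3 and 4, $U$ is a finite model operator in the block $P$, and $N=N(U)$. Functions may also depend on variables outside $P$. For $f,g\in\mathscr S$ put
$$f_{IB}=h'_{I\times B}\,\Delta_{I\times B}f,\qquad g_{JA}=h_{J\times A}\,\Delta_{J\times A}g.$$
Since $E_Q(h'_{I\times B}f)=E_Qf_{IB}$, formula (4) shows that $Uf$ is the finite sum of the terms
$$\Delta_{J\times A}Uf=h_{J\times A}\sum_{I,B}\alpha_{IJAB}\,E_Qf_{IB}.\tag{6}$$

Define $s\in(1,2)$ by $1/s'=\varepsilon/2$. For a family $z=(z_{JA})$ let
$$\|z\|_X=\bigg(\sum_K\Big(\sum_{J\subset K}\Big(\sum_A|z_{JA}|^2\Big)^{s/2}\Big)^{2/s}\bigg)^{1/2}.$$
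The dual norm $\|z\|_{X^*}$ has $s'$ in place of $s$. We use the same notation for families indexed by $(I,B)$.

At a given point and for a given $K$, at most one $I\subset K$ has some $f_{IB}\neq0$. Therefore $\|(f_{IB})\|_X=S^{P_0\cup P_2}f$, and likewise $\|(g_{JA})\|_X=S^{P_0\cup P_1}g$. By (F2) and (F1), every admissible $\mathcal R$ satisfies
$$\|(\mathcal Rf_{IB})\|_X\preceq f,\qquad \|(\mathcal Rg_{JA})\|_X\preceq g.\tag{7}$$

**Lemma 3.** *Let $\rho$ be admissible, and define*
$$u_{JA}=\sum_{I,B}|\alpha_{IJAB}|\,E_Q(\rho f_{IB}),\qquad U^+f=\|(u_{JA})\|_{X^*}.$$
*Then $N^{-\varepsilon}U^+$ is admissible. Moreover, $Uf\preceq N^\varepsilon f$.*

*Proof.* Sublinearity is clear. Fix $p$ and $w\in A_p$, so that $w^{1-p'}\in A_{p'}$. Let $z=(z_{JA})$ be nonnegative, with $\|z\|_X$ of norm one in $L^{p'}(w^{1-p'})$.

Fix $I,J\subset K$. We use that $E_Q$ is a self-adjoint projection, and then apply (F3) in the variables $P_1\cup P_2$:
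$$\begin{aligned}\int\sum_{A,B}|\alpha_{IJAB}|\,E_Q(\rho f_{IB})\,z_{JA}&=\int\sum_{A,B}|\alpha_{IJAB}|\,E_Q(\rho f_{IB})\,E_Qz_{JA}\\&\lesssim\int\Big(\sum_B(M\rho f_{IB})^2\Big)^{1/2}\Big(\sum_A(Mz_{JA})^2\Big)^{1/2}.\end{aligned}$$
Sum over $I$ and $J$. Each sum has at most $N$ terms, so replacing it by an $\ell^s$ norm costs a factor $N^{\varepsilon/2}$. Cauchy–Schwarz in $K$ then gives
$$\int\sum_{J,A}u_{JA}z_{JA}\lesssim N^\varepsilon\int\|(M\rho f_{IB})\|_X\,\|(Mz_{JA})\|_X\lesssim N^\varepsilon\|f\|_{L^p(w)}.$$
The last step uses Hölder's inequality, (7) for $M\rho$, and $\|(Mz_{JA})\|_X\preceq\|z\|_X$. By duality, $U^+f\preceq N^\varepsilon f$.

For the last claim take $\rho f=|f|$. By (F1), the disjointness of the rectangles $J\subset K$, and (6),
$$Uf\preceq S^{P_0\cup P_1}Uf=\|(\Delta_{J\times A}Uf)\|_{X^*}\le U^+f.\qquad\square$$

## 4. Adding one block

Write the variables as $(x,y)$, where $x$ consists of the variables in $P$. Let $v$ be a set of indices of $y$-variables. Suppose that $\circ$ is a bilinear operation on the dyadic step functions of $y$, and that
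$$S^v(F\circ G)\le\rho F\cdot\rho G\tag{8}$$
for some admissible operator $\rho$ in $y$.

Extend $\circ$ and $\rho$ to step functions of $(x,y)$ by freezing $x$. Then (8) persists, and a factor depending only on $x$ can be moved from one side of $\circ$ to the other. Averages of step functions in $x$ are finite convex combinations, so
$$\rho(E_RF)\le E_R(\rho F)\le M\rho F\qquad(R\in\mathcal D_V,\ V\subset P).\tag{9}$$
For $j\in P$ write $S_j=S^{v\cup\{j\}}$. By (F1) and (F2), the following operator is admissible:
$$\mathcal LG=M\rho G+\sum_{j\in P}\Big(\sum_n(M\rho\Delta^j_nG)^2\Big)^{1/2}.$$

**Lemma 4.** *Let $F,G\in\mathscr S$.*

*(a) If $j\in P$ and $F$ is a finite sum of martingale differences in $x_j$, then*
$$S_j\Big(F\circ G-\sum_n\Delta^j_nF\circ\Delta^j_nG\Big)\le\mathcal LF\cdot\mathcal LG.$$

*(b) For each $Q\in\mathcal D_P$ there are bilinear maps $\Theta_j:\mathscr S\times\mathscr S\to\mathscr S$ such that*
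$$E_QF\circ(G-E_QG)=\sum_{j\in P}\Theta_j(F,G),\qquad S_j\Theta_j(F,G)\le E_Q(\rho F)\cdot\mathcal LG.$$

*Proof.* Consider finitely many $F_n,G_n\in\mathscr S$ with $E_n^jF_n=F_n$ and $\Delta_n^jG_n=G_n$. As a function of $x_j$, $F_n$ is constant on the dyadic cubes of side $2^{-n}$. So bilinearity gives $\Delta^j_n(F_n\circ G_n)=F_n\circ G_n$. Hence, by (8),
$$S_j\Big(\sum_nF_n\circ G_n\Big)=\Big(\sum_n\big(S^v(F_n\circ G_n)\big)^2\Big)^{1/2}\le\sup_n\rho F_n\cdot\Big(\sum_n(\rho G_n)^2\Big)^{1/2}.\tag{10}$$
The same bound holds for $\sum_nG_n\circ F_n$.

(a) The function $E^j_nF\circ E^j_nG$ vanishes for very negative $n$, and equals $F\circ G$ for large $n$. Telescoping gives the finite expansion
$$F\circ G-\sum_n\Delta^j_nF\circ\Delta^j_nG=\sum_nE^j_nF\circ\Delta^j_nG+\sum_n\Delta^j_nF\circ E^j_nG.$$
Apply (10) and (9) to each sum on the right.

(b) Let $Q_{<j}=\prod_{i\in P,\,i<j}Q_i$. For $2^{-n}\le\ell(Q_j)$ put $G_{j,n}=1_QE_{Q_{<j}}\Delta^j_nG$. Only finitely many of these functions are nonzero, and
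$$\sum_nG_{j,n}=1_QE_{Q_{<j}}(G-E_{Q_j}G).$$
The sum of these expressions over $j\in P$ telescopes to $1_Q(G-E_QG)$. Since $E_QF$ vanishes for $x\notin Q$, the identity in (b) holds with $\Theta_j(F,G)=\sum_nE_QF\circ G_{j,n}$.

For these $n$ we have $E_n^jE_QF=E_QF$ and $\Delta^j_nG_{j,n}=G_{j,n}$. By (9), $\rho E_QF\le E_Q\rho F$ and $\rho G_{j,n}\le M\rho\Delta_n^jG$. Now apply (10). $\square$

Call a bilinear map *dominated* if it equals $\sum_{j\in P}\Psi_j$, where the $\Psi_j:\mathscr S\times\mathscr S\to\mathscr S$ are bilinear and
$$S_j\Psi_j(f,g)\le N^\varepsilon\,\mathcal Rf\cdot\mathcal Rg$$
for some admissible $\mathcal R$. Sums of admissible operators are admissible. We may therefore use different operators for $f$ and $g$, and a sum of boundedly many dominated maps is dominated.

**Proposition 5.** *The map $(f,g)\mapsto Uf\circ g-f\circ U^*g$ is dominated.*

*Proof.* Put
$$\Sigma(f,g)=\sum_{K,I,J,A,B}\alpha_{IJAB}\;E_Qf_{IB}\circ E_Qg_{JA}.$$
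It suffices to show that $Uf\circ g-\Sigma(f,g)$ is dominated. Indeed, the reversed operation $(G,F)\mapsto F\circ G$ also satisfies (8). Applying the same statement to that operation and to $U^*$ shows that $f\circ U^*g-\Sigma(f,g)$ is dominated, with the same $\Sigma$.

For $V\subset P_0\cup P_1$ define the finite sum
$$\Gamma_V=\sum_{R\in\mathcal D_V}\Delta_RUf\circ\Delta_Rg.$$
Thus $\Gamma_\emptyset=Uf\circ g$.

*From $\Gamma_\emptyset$ to $\Gamma_{P_0\cup P_1}$.* Let $j\in(P_0\cup P_1)\setminus V$. By (6), Lemma 4(a) applies to $F=\Delta_RUf$ and $G=\Delta_Rg$. Summing over $R\in\mathcal D_V$ and using Cauchy–Schwarz, we get
$$S_j\big(\Gamma_V-\Gamma_{V\cup\{j\}}\big)\le\Big(\sum_R(\mathcal L\Delta_RUf)^2\Big)^{1/2}\Big(\sum_R(\mathcal L\Delta_Rg)^2\Big)^{1/2}.$$
Both factors are sublinear. By (F2) and (F1), the second is $\preceq S^Vg\preceq g$. Likewise the first is $\preceq Uf$, and $Uf\preceq N^\varepsilon f$ by Lemma 3. Adding the indices $j$ one at a time shows that $\Gamma_\emptyset-\Gamma_{P_0\cup P_1}$ is dominated.

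*From $\Gamma_{P_0\cup P_1}$ to $\Sigma$.* Insert (6) and move $h_{J\times A}$ across $\circ$. This gives
$$\Gamma_{P_0\cup P_1}-\Sigma(f,g)=\sum_{K,I,J,A,B}\alpha_{IJAB}\;E_Qf_{IB}\circ\big(g_{JA}-E_Qg_{JA}\big).$$
By Lemma 4(b), this equals $\sum_{j\in P}\Psi_j(f,g)$, with $\Psi_j$ bilinear and
$$S_j\Psi_j(f,g)\le\sum_{J,A}u_{JA}\,\mathcal Lg_{JA}\le U^+f\cdot\|(\mathcal Lg_{JA})\|_X.$$
Lemma 3 and (7) show that this map is dominated too. $\square$

**Proof of Theorem 2.** We induct on $k$. For $k=0$ there are no variables, $\Phi(f,g)=fg$ and $v=\emptyset$, so we take $\mathcal Rf=|f|$.

For $k\ge1$, let $y$ denote the variables in the first $k-1$ blocks. Let $\Phi'=\sum_{v'}\Phi'_{v'}$ and $\mathcal R'$ be given by the theorem for $U_1,\dots,U_{k-1}$. Splitting the definition of $\Phi$ according to whether $k\in W$ gives
$$\Phi(f,g)=\sum_{v'}\Big(\Phi'_{v'}(U_kf,g)-\Phi'_{v'}(f,U_k^*g)\Big).$$
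For each $v'$, the operation
$$F\circ G=\prod_{i<k}N(U_i)^{-\varepsilon}\cdot\Phi'_{v'}(F,G)$$
satisfies (8) with $v=v'$ and $\rho=\mathcal R'$. Proposition 5, with $P=\mathcal I_k$, splits the corresponding summand into maps $\Phi_{v'\cup\{j\}}$, $j\in\mathcal I_k$, with the required bounds. Let $\mathcal R$ be the sum of the admissible operators so obtained. $\square$

## 5. Proof of Theorem 1

Normalize $\|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)}\le1$.

**Finite model operators.** Form $\Phi$ from finite model operators $U_1,\dots,U_k$, and let $f,g\in\mathscr S$. By (1), Theorem 2 and Hölder's inequality,
$$\begin{aligned}\Big|\int b\,\Phi(f,g)\Big|&\lesssim\prod_iN(U_i)^\varepsilon\int\mathcal Rf\,\mu^{1/p}\cdot\mathcal Rg\,\lambda^{-1/p}\\&\lesssim\prod_iN(U_i)^\varepsilon\;\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda^{1-p'})}.\end{aligned}\tag{11}$$
This extends to $f,g\in L_c^\infty$. Indeed, let $f_n,g_n$ be their dyadic averages at scale $2^{-n}$. Then $f_n$, $g_n$ and $\Phi(f_n,g_n)$ converge boundedly and a.e. to $f$, $g$ and $\Phi(f,g)$, with supports in a fixed bounded set.

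**Passage to CZOs.** By Lemma 3, the finite truncations of a model operator $U$ have norm $\lesssim N(U)^\varepsilon$ on each $L^q(\mathbb R^d)$, $1<q<\infty$. This remains true if the phases of the coefficients are changed. Hence the series for $\langle UF,G\rangle$ converges absolutely for $F\in L^q$ and $G\in L^{q'}$, and $U$ obeys the same bound.

In (5) we have $N\le2^{d\sum_j\max(\sigma_j,\tau_j)}$. Choose $\varepsilon<\delta/(2d)$, where $\delta$ is the smallest of the exponents for $T_1,\dots,T_k$. The coefficients in (5) then remain summable after multiplication by $N^\varepsilon$. Thus each $T_i$ is bounded on every $L^q$, and (5) extends by density to $L^q(\mathbb R^d)\times L^{q'}(\mathbb R^d)$.

Let $f,g\in L^\infty_c$ be supported in $Q=[-2^L,2^L)^d$. Each product $(T_Wf)(T^*_{W^c}g)$ is also supported in $Q$, because in each block one of the two factors is not acted on.

Suppose first that $1_Qb\in L^r$ for some $r>1$. Then every term in (2) converges absolutely. As a function of the $i$th operator alone, $\int b\,\Phi(f,g)$ is a finite sum of pairings $\langle T_iF,G\rangle$, each with $F\in L^q$ and $G\in L^{q'}$ for some $1<q<\infty$. So in (11) we may pass, one slot at a time, from finite to arbitrary model operators, and then to $T_i$ by (5). This gives
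$$\Big|\int b\,\Phi(f,g)\Big|\lesssim\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda^{1-p'})}$$
for $T_1,\dots,T_k$. By (2) and duality, this is the assertion.

**Symbols that are only locally integrable.** For such $b$ the separate terms of (2) need not converge, so the commutator needs an interpretation. Let $Q^{(i)}$ be the factor of $Q$ in the block $\mathcal I_i$, and put
$$\Pi=\prod_{i=1}^k(\mathrm{Id}-E_{Q^{(i)}}),\qquad b_Q=\Pi(1_Qb).$$
On $Q$, the difference $b-b_Q$ is a sum of functions that are each independent of one block. The function $\Phi(f,g)$ has integral zero over each block. Therefore $\int b\,\Phi(f,g)=\int b_Q\,\Phi(f,g)$, both for finite model operators and when $1_Qb\in L^r$.

We claim that $b_Q\in L^r$ for some $r>1$ in all cases. By the reverse Hölder inequality, choose $r>1$ such that $\nu\le\mu+\lambda^{1-p'}\in L^r_{\rm loc}$. Let $\varphi$ be bounded and supported in $Q$. The identities
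$$\mathrm{Id}-E_{Q^{(i)}}=\sum_{j\in\mathcal I_i}(\mathrm{Id}-E_{Q_j})\prod_{l\in\mathcal I_i,\ l<j}E_{Q_l}$$
give $\Pi\varphi=\sum_v\varphi_v$. Here $\varphi_v$ is supported in $Q$, has integral zero in each variable $j\in v$, and satisfies $\|\varphi_v\|_{r'}\le2^k\|\varphi\|_{r'}$. In a grid containing $Q$, the function $S^v\varphi_v$ is supported in $Q$. So (1) and (F1) give
$$|\langle b_Q,\varphi\rangle|=|\langle b,\Pi\varphi\rangle|\lesssim\|\nu\|_{L^r(Q)}\|\varphi\|_{r'},$$
which proves the claim.

Thus $\int b_Q\,\Phi(f,g)$ converges absolutely. It does not depend on $Q$, since $(b_{Q'})_Q=b_Q$ for $Q\subset Q'$, and so it gives the meaning of (2) for every $b\in\mathrm{bmo}^{\mathcal I}(\nu)$. The passage from (11) to CZOs applies verbatim with $b_Q$ in place of $1_Qb$. $\square$
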